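# Continuous extensions of plane waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanounah, Mehidi and Zeghib proved that simply connected non-flat homogeneous plane waves are $C^2$-inextendible. We prove that all non-flat homogeneous plane waves are $C^0$-inextendible. This follows from a classification that does not assume homogeneity: a simply connected plane wave with complete leaves has a continuous extension if and only if one of its Rosen metrics extends continuously and non-degenerately to a finite end. No symmetry, causality condition or field equation is imposed on the extension.

## 1. Introduction

A *plane wave* is a smooth Lorentzian manifold with a parallel lightlike vector field $V$, such that the leaves of $V^\perp$ are flat and the curvature tensor is parallel along them. Let $I=(a,b)$ with $-\infty\le a<b\le\infty$, and let $S(u)$, $u\in I$, be a smooth family of symmetric $n\times n$ matrices, $n\ge1$. The plane wave *in standard form* with profile $S$ is

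$$M_S=I\times\mathbb R\times\mathbb R^n,\qquad g=-2\,du\,dv+\langle S(u)x,x\rangle\,du^2+|dx|^2. \tag{1.1}$$

A *$C^0$ Lorentzian manifold* is a smooth Hausdorff manifold without boundary, with a continuous Lorentzian metric. A *local isometry* is a $C^1$ map between manifolds of equal dimension that pulls one metric back to the other. A *$C^0$-extension* is an injective, non-surjective local isometry into a connected $C^0$ Lorentzian manifold.

### Previous results

Hanounah, Mehidi and Zeghib [HMZ, Theorems 6.3 and 6.4] proved that every simply connected non-flat homogeneous plane wave is isometric to some $M_S$ in one of the two families of Blau and O'Loughlin [BO]:

- **(a)** $I=\mathbb R$ and $S(u)=e^{uF}Be^{-uF}$;
- **(b)** $I=(0,\infty)$ and $S(u)=u^{-2}e^{(\log u)F}Be^{-(\log u)F}$.

Here $F$ is skew-symmetric and $B\neq0$ is symmetric. They proved that these spaces are $C^2$-inextendible [HMZ, Theorem 1.11]. Dimension three had been treated by Allout, Belkacem and Zeghib [ABZ].

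Family (a) is geodesically complete. Its $C^0$-inextendibility follows from the theorem of Minguzzi and Suhr [MS] on timelike complete spacetimes, which extends that of Galloway, Ling and Sbierski [GLS]. The difficulty lies in family (b). These spaces are incomplete, although all their polynomial curvature invariants vanish. They include the Penrose limits of the Schwarzschild and FLRW singularities [BBOP].

The first $C^0$-inextendibility theorem for an incomplete spacetime was Sbierski's, for Schwarzschild [S1]. Later work treats, among others, classes of FLRW, Kasner, spatially homogeneous, Kerr and Vaidya spacetimes [S3, Mi, G1, G2, MSS]. For weak null singularities there are inextendibility theorems at the level of first derivatives of the metric [S2, CS]. To my knowledge none of this work covers family (b), for which the $C^2$ theorem of [HMZ] was the best result.

### New results

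**Theorem 1.** *Every connected non-flat homogeneous plane wave is $C^0$-inextendible. So is every connected Lorentzian manifold whose universal cover is such a plane wave.*

Non-flatness is necessary, as the half $\{u>0\}$ of Minkowski space shows. We deduce Theorem 1 from a necessary and sufficient condition for arbitrary profiles. Consider the Jacobi equation

$$x''=S(u)x. \tag{1.2}$$

An $n\times n$ matrix solution $E$ is *self-conjugate* if $E^\top E'$ is symmetric. Since $E^\top E'-E'^\top E$ is constant, it suffices to check this at one point.

**Definition.** An end $u_*\in\{a,b\}$ is *removable* if it is finite and (1.2) has a self-conjugate solution $E$ with $E(u)^\top E(u)\to\mathrm{Id}$ as $u\to u_*$.

The matrix $E^\top E$ is the transverse metric in Rosen coordinates (see Section 5). The condition is in the spirit of the weak singularities of Tipler and Ori [T, Or].

**Theorem 2.** *For every $I$ and $S$, the following are equivalent.*

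1. *Neither end of $I$ is removable.*
2. *Every local isometry from $M_S$ to a connected $C^0$ Lorentzian manifold is a surjective covering map.*
3. *$M_S$ is $C^0$-inextendible.*

That a removable end gives an extension is classical. The converse is the new part. For many profiles, removability is an explicit integral condition.

**Proposition 3.** *Let $a$ be finite and $c\in I$. If $\int_a^c(u-a)\|S(u)\|\,du<\infty$, then $a$ is removable. The converse holds if, near $a$, $S=S_+\oplus S_-$ with $S_+\ge0\ge S_-$ for a fixed orthogonal splitting of $\mathbb R^n$.*

For example, take $S(u)=u^{-2}\bigl(\log(2+1/u)\bigr)^{-p}B$ on $(0,\infty)$, with $B\ne0$ symmetric. Then $M_S$ is $C^0$-extendible if and only if $p>1$. These are vacuum spacetimes when $\operatorname{tr}B=0$.

Finally, we answer [HMZ, Question 1.8]. This makes the scope of Theorem 2 intrinsic.

**Theorem 4.** *A connected, simply connected plane wave is isometric to one in standard form whenever the leaves of $V^\perp$ are geodesically complete.*

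### Method

Three ideas come from Sbierski [S1]: trapping timelike homotopies in a nearly Minkowskian chart, describing the boundary by Lipschitz graphs, and bounding distances along such graphs. Comparing maximizing curves with straight segments of a chart is in the spirit of [GLS].

The new step is a sharp comparison between distance in the chart and transverse distance in the lightlike leaves. It excludes conjugate points near the boundary. It then shows that suitable Jacobi fields change their length there by a factor of at most $1+O(\varepsilon)$, for every $\varepsilon>0$.

## 2. Timelike curves in a plane wave

Write $M=M_S$. The *leaves* are the level sets of $u$, and $g$ restricts to $|dx|^2$ on them. Hence $du$ does not vanish on timelike vectors. We call a timelike vector *future directed* if $du$ is positive on it. All timelike curves are $C^1$.

For a curve $\beta(u)=(u,v(u),x(u))$ put

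$$\rho=-g(\beta',\beta')=2v'-|x'|^2-\langle Sx,x\rangle. \tag{2.1}$$

The curve is determined by its initial point and the functions $x$ and $\rho$.

The function $u$ is affine along geodesics. Geodesics tangent to a leaf are straight lines in $(v,x)$, so they are complete. The other geodesics, parametrized by $u$, are exactly the curves for which $x$ solves (1.2) and $\rho$ is constant. In particular, **they are defined for all $u\in I$**.

A compact interval $J\subset I$ is *disconjugate* if no non-zero solution of (1.2) has two zeros in $J$. Put

$$Q_J(x)=\int_J\bigl(|x'|^2+\langle Sx,x\rangle\bigr)\,du .$$

We use two classical facts of Jacobi theory [C, Chapter 2].

- If no non-zero solution vanishes both at the right end of $J$ and at another point of $J$, then $J$ is disconjugate.
- If $J$ is disconjugate, then $Q_J(z)\ge0$ for every $C^1$ function $z$ vanishing at both ends.

By linear algebra, on a disconjugate interval there is exactly one solution with prescribed values at two given points.

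**Lemma 2.1.** *Let $\beta$ be a future directed timelike curve from $p$ to $q$, and suppose $J=[u(p),u(q)]$ is disconjugate. Then there is a unique geodesic from $p$ to $q$. It is timelike, and homotopic to $\beta$ through timelike curves with fixed ends. Its length $\tau(p,q)$ satisfies*

$$\tau(p,q)^2=|J|\Bigl(\int_J\rho\,du+Q_J(x-x_*)\Bigr)\ \ge\ L(\beta)^2. \tag{2.2}$$

*Here $x$ and $\rho$ belong to $\beta$, $L$ is Lorentzian length, and $x_*$ solves (1.2) with the same end values as $x$.*

*Proof.* By (2.1), $\int_J\rho+Q_J(x)=2\bigl(v(q)-v(p)\bigr)$. A geodesic from $p$ to $q$ has transverse part $x_*$, and this identity determines its constant $\rho$. So it is unique.

Put $z=x-x_*$. Integration by parts gives $Q_J(x_*+\lambda z)=Q_J(x_*)+\lambda^2Q_J(z)$. For $0\le\lambda\le1$, let $\beta_\lambda$ be the curve starting at $p$ with

$$x_\lambda=x_*+\lambda z,\qquad \rho_\lambda=\lambda\rho+\frac1{|J|}\Bigl((1-\lambda)\int_J\rho+(1-\lambda^2)Q_J(z)\Bigr)>0 .$$

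The quantity $\int_J\rho_\lambda+Q_J(x_\lambda)$ is independent of $\lambda$. So each $\beta_\lambda$ is a timelike curve ending at $q$. We have $\beta_1=\beta$, and $\beta_0$ is a geodesic of length $|J|\sqrt{\rho_0}$. This gives the equality in (2.2). The inequality follows from Cauchy–Schwarz, since $L(\beta)=\int_J\sqrt\rho$. ∎

## 3. Charts for a continuous metric

In Sections 3 and 4, $\Phi:M\to(N,\tilde g)$ is a local isometry into a $C^0$ Lorentzian manifold. It is a local $C^1$ diffeomorphism, so a lift of a path is determined by one of its points.

Write points of $\mathbb R\times\mathbb R^{n+1}$ as $(t,y)$ and vectors as $X=(X^0,\bar X)$. Let $|\cdot|$ be the Euclidean norm, $\mathbb B_r$ the open Euclidean ball of radius $r$ about $0$, and $\eta=-dt^2+|dy|^2$. Put $\varepsilon_0=10^{-4}$.

An *adapted chart* identifies an open subset of $N$ with a ball $\mathbb B_R$, so that $\tilde g=\eta$ at $0$ and

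$$|\tilde g(X,X)-\eta(X,X)|\le\varepsilon|X|^2 \tag{3.1}$$

holds on $\mathbb B_R$ with $\varepsilon=\varepsilon_0$. Every point is the centre of such a chart. For each $\varepsilon\in(0,\varepsilon_0]$, (3.1) holds on some concentric ball. On that ball we have the following facts.

**(C1)** A timelike vector satisfies $|X|\le2|X^0|$. Every vector of the cone $\mathcal C=\{X^0>0,\ |\bar X|\le X^0/2\}$ is timelike.

**(C2)** A timelike curve with both ends in $\mathbb B_r$ lies in $\mathbb B_{3r}$.

**(C3)** A timelike curve from $P$ to $P+X$ has $L^2\le-\eta(X,X)+\varepsilon|X|^2$. If it is a straight segment, then also $L^2\ge-\eta(X,X)-\varepsilon|X|^2$.

Fact (C1) and the second part of (C3) are immediate from (3.1). In (C2), $t$ is monotone along the curve, so its Euclidean length is less than $4r$. The first part of (C3) is the reverse triangle inequality for the constant Lorentzian metric $\eta-\varepsilon|\cdot|^2\le\tilde g$.

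**Lemma 3.1.** *Let $\beta$ be as in Lemma 2.1. Suppose $\Phi\circ\beta$ lies in an adapted chart $\mathbb B_R$ and has its ends in $\mathbb B_r$, where $3r<R$. Then $\Phi$ maps the geodesic from $p$ to $q$ into $\mathbb B_{3r}$.*

*Proof.* The set of $\lambda$ for which $\Phi\circ\beta_\lambda$ lies in $\mathbb B_R$ is open and contains $1$. By (C2), it equals the set of $\lambda$ for which $\Phi\circ\beta_\lambda$ lies in the compact set $\overline{\mathbb B}_{3r}$. So it is also closed, and it contains $0$. Now apply (C2) to $\Phi\circ\beta_0$. ∎

**Lemma 3.2.** *Let $\beta:(s_0,s_1]\to M$ be a future directed timelike curve such that $\Phi(\beta(s))$ converges in $N$ as $s\downarrow s_0$. If $\inf u\circ\beta>a$, then $\beta(s)$ converges in $M$.*

*Proof.* Parametrize $\beta$ by $u\in(c,e]$, where $c>a$. Take an adapted chart $\mathbb B_R$ centred at the limit point. After decreasing $e$, we may assume that $\Phi\circ\beta$ lies in $\mathbb B_{R/4}$. By the Poincaré inequality we may also assume that

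$$Q_J(z)\ge\tfrac12\int_J|z'|^2$$

for all $J\subset[c,e]$ and all $z$ vanishing at the ends of $J$. Then $[c,e]$ is disconjugate, because $Q_J$ vanishes on a solution that is zero at both ends of $J$.

Let $m=(c+e)/2$. For $s\in(c,m)$, let $x_s$ be the solution of (1.2) that agrees with $x$ at $s$ and $e$. Lemma 3.1 and (C3) give $\tau(\beta(s),\beta(e))\le R$. By (2.2),

$$\int_s^e\rho+\frac12\int_s^e|x'-x_s'|^2\le\frac{R^2}{e-m}. \tag{3.2}$$

Since $x_s(e)=x(e)$, it follows that $x_s(m)$ is bounded independently of $s$. A solution depends linearly on its values at $m$ and $e$, so the $x_s$ are bounded in $C^1([c,e])$.

Letting $s\downarrow c$ in (3.2) now gives $\int_c^e(\rho+|x'|^2)<\infty$. Hence $x$ converges at $c$. By (2.1), $v'$ is integrable, so $v$ converges too. ∎

## 4. A segment that cannot be lifted forces a removable end

**Proposition 4.1.** *Let $\mathbb B_R$ be an adapted chart and $0<T<R/2$. Let $\gamma:(0,T]\to M$ be a future directed timelike curve with $\Phi(\gamma(t))=(t,0)$. If $\gamma(t)$ has no limit in $M$ as $t\downarrow0$, then $a$ is removable.*

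The proof occupies this section. By Lemma 3.2, $u(\gamma(t))\to a$ as $t\downarrow0$. We do not yet know that $a$ is finite.

### Step 1. The leaves are graphs

Let $\psi$ be a local inverse of $\Phi$ with $\psi(T,0)=\gamma(T)$. Choose $\delta\in(0,T/4)$ and $c_0\in I$ such that $\psi$ is defined and $u\circ\psi>c_0$ on $\{T\}\times D$, where $D=\{|y|<\delta\}$.

For $y\in D$, lift the vertical segment $(-T,T]\times\{y\}$ downwards from $\psi(T,y)$ as far as possible. This defines $\psi(t,y)$ on a maximal interval $f(y)<t\le T$, with $f(y)\ge-T$. Put

$$W=\{(t,y):y\in D,\ f(y)<t<T\}.$$

A compact piece of a lifted segment is covered by finitely many open sets on which $\Phi$ is a diffeomorphism. The corresponding local inverses lift all nearby vertical segments. Hence $W$ is open, and $\psi:W\to M$ is a $C^1$ right inverse of $\Phi$.

We identify $W$ with the open set $\psi(W)\subset M$. Then $u$ and $x$ are $C^1$ functions on $W$, and $\partial_tu>0$. By hypothesis $f(0)=0$, so

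$$0\notin W. \tag{4.1}$$

*Claim. For each $c\in(a,c_0]$, the set $W\cap\{u=c\}$ is the graph $t=f_c(y)$ of a $C^1$ function on all of $D$, and $|df_c|\le2$.*

Let $D_c$ be the set of $y\in D$ over which $u$ takes the value $c$ in $W$. By the implicit function theorem, $D_c$ is open and the level set is the graph of a $C^1$ function $f_c$ on $D_c$. Its tangent vectors are not timelike, so $|df_c|\le2$ by (C1). Also $0\in D_c$ and $f_c(0)>0$.

Suppose $D_c\ne D$. Then there is $y\in D\setminus D_c$ with $sy\in D_c$ for $0\le s<1$, and so $f_c(sy)>-2\delta$ for these $s$. On the lifted segment over $y$ we have $u>c$. Therefore $f(y)=-T$, since otherwise Lemma 3.2 would let us continue the lift.

Thus $(-3\delta,y)$ lies in the open set $W\cap\{u>c\}$. So does $(-3\delta,sy)$ for $s$ near $1$. This gives $f_c(sy)<-3\delta$, a contradiction, and proves the claim.

Note that $f_c(0)\downarrow0$ as $c\downarrow a$. Choose $r_0\in(0,\delta)$ so that $\overline{\mathbb B}_{r_0}$ lies strictly below the graph of $f_{c_0}$. Write $W_r=W\cap\mathbb B_r$. Then $u<c_0$ on $W_{r_0}$. For each $c\in(a,c_0]$, the set

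$$K_c=W\cap\overline{\mathbb B}_{r_0}\cap\{u\ge c\}=\overline{\mathbb B}_{r_0}\cap\{t\ge f_c(y)\}$$

is compact, hence closed both in $M$ and in $N$. This has two consequences.

**(W1)** *A path in $M$ that starts in $W$, and whose image under $\Phi$ lies in $\mathbb B_{r_0}$, stays in $W$.*

Indeed, on a compact parameter interval we have $u\ge c$ for some $c\in(a,c_0]$. The path is in the open set $W$ exactly when it is in the closed set $K_c$.

**(W2)** *A timelike curve in $\mathbb B_{r_0}\subset N$ that starts in $W$, and along which $t$ increases, stays in $W$ and is future directed.*

Indeed, on $W$ neither $dt$ nor $du$ vanishes on timelike vectors, and both are positive on $\partial_t$. So they have the same sign on all timelike vectors. As long as the curve is in $W$, it therefore stays in $K_c$, where $c$ is the initial value of $u$. Hence it cannot leave $W$.

### Step 2. Distances in the leaves

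Until the end of Step 6, fix $\varepsilon\in(0,\varepsilon_0]$. Fix also $r>0$ such that $20r<r_0$ and (3.1) holds on $\mathbb B_{20r}$.

**(W3)** *If $P,P'\in W_{6r}$ and $u(P)=u(P')$, then $|x(P)-x(P')|\le(1+\varepsilon)|P-P'|$.*

Join $P$ to $P'$ in the graph of $f_{u(P)}$, over the straight segment between their $y$-coordinates. This path has Euclidean length at most $12\sqrt5\,r$, so it lies in $\mathbb B_{20r}$. Its velocity $X$ is tangent to a leaf, so

$$|dx(X)|^2=\tilde g(X,X)\le(1+\varepsilon)|\bar X|^2 .$$

Integrating proves (W3).

**(W4)** *If $P\in W_r$, $\zeta\in\mathbb R^n$ and $|\zeta|\le r$, then there is $P'\in W$ with*

$$u(P')=u(P),\quad t(P')=t(P),\quad x(P')=x(P)+\zeta,\quad |P'-P|\le(1+\varepsilon)|\zeta| .$$

The forms $dt$ and $du$ are independent, because $\ker dt$ is spacelike and $\ker du$ is degenerate. So $\Sigma=W_{20r}\cap\{u=u(P),\ t=t(P)\}$ is an $n$-dimensional $C^1$ submanifold. On its tangent vectors,

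$$|dx(X)|^2=\tilde g(X,X)\ge(1-\varepsilon)|X|^2 .$$

Hence $x:\Sigma\to\mathbb R^n$ is a local diffeomorphism. Lift the path $x(P)+s\zeta$, $0\le s\le1$, to $\Sigma$, starting at $P$. Any partial lift has Euclidean speed at most $(1-\varepsilon)^{-1/2}|\zeta|\le(1+\varepsilon)|\zeta|$. It stays in $\Sigma\cap\overline{\mathbb B}_{3r}$, which is a closed subset of the compact set $K_{u(P)}$. So the lift exists on $[0,1]$, and we take $P'$ to be its endpoint.

### Step 3. There are no conjugate points near the boundary

Put $q=(r,0)\in W$ and $u_q=u(q)$. For $c\in(a,u_q)$ put $P_c=(f_c(0),0)\in W_r$. Let $E$ be the self-conjugate solution of (1.2) with

$$E(u_q)=0,\qquad E'(u_q)=\mathrm{Id}.$$

Suppose that $P\in W_{2r}$ and $q-P\in\mathcal C$. By (C1) and (W2), the straight segment from $P$ to $q$ is a future directed timelike curve in $W$. Lemmas 2.1 and 3.1, with (W1), give the first assertion below. The second follows from the linearity of (1.2).

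**(G)** *If moreover $[u(P),u_q]$ is disconjugate, then the geodesic from $P$ to $q$ is timelike and lies in $W_{6r}$. If $P$ and $P'$ are two such points on the leaf $u=c$, the $x$-components of their maximally extended geodesics differ by*

$$E(u)E(c)^{-1}\bigl(x(P')-x(P)\bigr),\qquad u\in I.$$

*Claim. $E$ is invertible on $(a,u_q)$.*

It is invertible just below $u_q$. If the claim fails, let $c_*$ be the largest point of $(a,u_q)$ at which $E$ is singular. Fix $m\in(c_*,u_q)$ and put $\ell=r-f_m(0)\in(0,r)$.

Let $c\in(c_*,m)$, so that $[c,u_q]$ is disconjugate. Given $\zeta$ with $|\zeta|=\ell/4$, apply (W4) at $P_c$ to get a point $P'\in W_{2r}$. The vector $q-P'$ has time component greater than $\ell$ and spatial part of norm at most $\ell/2$. So it lies in $\mathcal C$.

By (G), the geodesics from $P_c$ and from $P'$ to $q$ cross the leaf $u=m$ inside $W_{6r}$. Then (W3) gives

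$$|E(m)E(c)^{-1}\zeta|\le13r .$$

Since $E(m)$ is invertible, $E(c)^{-1}$ stays bounded as $c\downarrow c_*$. This contradicts the singularity of $E(c_*)$ and proves the claim.

Consequently $[c,u_q]$ is disconjugate for every $c\in(a,u_q)$.

### Step 4. Short geodesic arcs are short in the chart

Put $\phi(P)=-\eta(q-P,q-P)=(r-t)^2-|y|^2$ for $P=(t,y)$. If $P\in W_{r/4}$, then $q-P\in\mathcal C$, $|q-P|^2\le2r^2$, and $r^2/2\le\phi(P)\le25r^2/16$.

Apply (C3) to the geodesic from $P$ to $q$, which lies in $W_{6r}$ by (G). Apply it also to the straight segment, which is no longer than the geodesic by (2.2). We obtain

$$|\tau(P,q)^2-\phi(P)|\le2\varepsilon r^2,\qquad \tfrac14r^2\le\tau(P,q)^2\le\tfrac85r^2\qquad(P\in W_{r/4}). \tag{4.2}$$

If $X$ is a timelike vector at a point of $\mathbb B_{r/4}$ and $X^0>0$, then (C1) gives

$$-d\phi(X)=2rX^0-2tX^0+2\langle y,\bar X\rangle\ \ge\ r|X|-\tfrac r2|X|=\tfrac r2|X|. \tag{4.3}$$

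For $P\in W_{r/8}$, let $\sigma_P$ be the maximal geodesic of $M$ with $\sigma_P(0)=q$ and $\sigma_P(1)=P$. By Section 2, it is defined at every $s\ge0$ for which $u_q-s(u_q-u(P))>a$. Put $\theta=1/200$.

*Claim. If $|s-1|\le\theta$ and $\sigma_P(s)$ is defined, then*

$$\sigma_P(s)\in W_{r/4}\quad\text{and}\quad|\sigma_P(s)-P|\le8\bigl(|s-1|+\varepsilon\bigr)r. \tag{4.4}$$

Suppose first that the arc between the parameters $1$ and $s$ lies in $W_{r/4}$. Uniqueness in Lemma 2.1 gives $\tau(\sigma_P(s),q)=s\,\tau(P,q)$. Integrate (4.3) along the arc and use (4.2):

$$\tfrac r2|\sigma_P(s)-P|\le|\phi(\sigma_P(s))-\phi(P)|\le|s^2-1|\,\tau(P,q)^2+4\varepsilon r^2\le4\bigl(|s-1|+\varepsilon\bigr)r^2 .$$

This is the required estimate. It also shows that the arc lies in $\mathbb B_{r/5}$.

In general, $u\ge c$ on the arc for some $c\in(a,c_0]$. Starting from $P$, as long as the arc remains in the open set $W_{r/4}$, it remains in the compact subset $K_c\cap\overline{\mathbb B}_{r/5}$. So it never leaves $W_{r/4}$, and the claim follows.

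### Step 5. The end $a$ is finite

Suppose $a=-\infty$. Let $P=(t,0)$ with $0<t<r/8$. Then $Z=\sigma_P(1+\theta)$ is defined. Put $X=P-Z$.

By (4.4), the arc from $Z$ to $P$ lies in $W_{r/4}$, and $|X|\le16\theta r$. This arc is future directed, so $X^0>0$. Its length is $\theta\,\tau(P,q)\ge\theta r/2$. By (C3),

$$-\eta(X,X)-\varepsilon|X|^2\ \ge\ \tfrac14\theta^2r^2-2\varepsilon|X|^2\ \ge\ \bigl(\tfrac14-512\varepsilon\bigr)\theta^2r^2\ \ge\ \tfrac19\theta^2r^2 .$$

In particular $X^0\ge\theta r/3$. These bounds do not depend on $t$. So for small $t$, the vector $Y=-Z=X-(t,0)$ satisfies $Y^0>0$ and $\eta(Y,Y)+\varepsilon|Y|^2<0$.

By (3.1), the straight segment from $Z$ to $0$ is then timelike, with increasing time coordinate. Now (W2) gives $0\in W$, contradicting (4.1). Hence $a$ is finite.

### Step 6. Jacobi fields have almost constant length

Choose $c_1\in(a,u_q)$ so close to $a$ that

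$$f_{c_1}(0)<r/20\qquad\text{and}\qquad c_1-a\le\varepsilon(u_q-c_1).$$

Let $c,c'\in(a,c_1)$, in either order, and let $|\zeta|=r/20$. Put $P=P_c$ and take $P'$ from (W4). Both points lie in $W_{r/8}$.

The geodesics $\sigma_P$ and $\sigma_{P'}$ reach the leaf $u=c'$ at the same parameter $s=(u_q-c')/(u_q-c)$, and $|s-1|\le\varepsilon$. By (G), (W3), (4.4) and (W4),

$$\begin{aligned}|E(c')E(c)^{-1}\zeta|&\le(1+\varepsilon)\,|\sigma_{P'}(s)-\sigma_P(s)|\\&\le(1+\varepsilon)\bigl((1+\varepsilon)|\zeta|+32\varepsilon r\bigr)\le(1+700\varepsilon)|\zeta| .\end{aligned}$$

We have proved the following. For every $\varepsilon\in(0,\varepsilon_0]$ there is a self-conjugate solution $E_\varepsilon$, invertible near $a$, such that in operator norm

$$\|E_\varepsilon(c')E_\varepsilon(c)^{-1}\|\le1+700\varepsilon\quad\text{for all $c,c'$ sufficiently close to }a. \tag{4.5}$$

### Step 7. The Rosen metric converges

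Fixing $c$ or $c'$ in (4.5) shows that $E_\varepsilon$ and $E_\varepsilon^{-1}$ are bounded near $a$. From now on write $E=E_{\varepsilon_0}$ and $h=E^\top E$.

For any $\varepsilon\in(0,\varepsilon_0]$, put $G=E^{-1}E_\varepsilon$. Since $E$ is self-conjugate,

$$G'=h^{-1}\bigl(E^\top E_\varepsilon'-E'^\top E_\varepsilon\bigr).$$

The bracket is constant by (1.2). So $G'$ is bounded near the finite end $a$, and $G$ has a limit there. This limit is invertible, because $G^{-1}=E_\varepsilon^{-1}E$ is bounded. Therefore, as $c,c'\to a$,

$$E(c')E(c)^{-1}=E_\varepsilon(c')\,G(c')^{-1}G(c)\,E_\varepsilon(c)^{-1}=E_\varepsilon(c')E_\varepsilon(c)^{-1}+o(1).$$

Since $\varepsilon$ is arbitrary, (4.5) gives

$$\limsup_{c,c'\to a}\|E(c')E(c)^{-1}\|\le1 .$$

Hence $\limsup_{u\to a}|E(u)\xi|\le\liminf_{u\to a}|E(u)\xi|$ for every $\xi\in\mathbb R^n$. By polarization, $h(u)$ converges to a matrix $h_0$. It is positive definite because $E^{-1}$ is bounded. The self-conjugate solution $Eh_0^{-1/2}$ shows that $a$ is removable. This proves Proposition 4.1. ∎

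The map $(u,v,x)\mapsto(-u,-v,x)$ is an isometry onto the plane wave with profile $S(-u)$. So if $\gamma$ in Proposition 4.1 is past directed instead, then $b$ is removable.

## 5. Proof of Theorem 2

**(1) ⇒ (2).** Let $\Phi:M\to N$ be a local isometry, with $N$ connected. Let $U\subset N$ be a coordinate neighbourhood identified with all of $\mathbb R^{n+2}$, and let $p\in\Phi^{-1}(U)$. We show that $\Phi$ has a continuous section over $U$ through $p$.

Two sections over a connected set coincide if they agree at one point. So there is a largest open Euclidean ball $\Omega\subset U$ centred at $\Phi(p)$, possibly $U$ itself, that carries a section $\psi$ through $p$. Suppose its radius is finite, and let $o\in\partial\Omega$.

The timelike vectors at $o$ form a non-empty open set that is invariant under $X\mapsto-X$. So some unit timelike vector $X$ points strictly into $\Omega$. An affine change of coordinates gives an adapted chart centred at $o$ with $\partial_t=X$.

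The curve $\gamma(t)=\psi(o+tX)$ is defined and timelike for small $t>0$. Neither end is removable, so Proposition 4.1 and its time reverse show that $\gamma(t)$ converges to a point $\hat o\in\Phi^{-1}(o)$.

Take the local inverse of $\Phi$ through $\hat o$ on a small ball $\Omega_o$ centred at $o$, in the original coordinates. It agrees with $\psi$ at $o+tX$ for small $t$, and hence on the convex set $\Omega_o\cap\Omega$.

If two such balls $\Omega_o$ and $\Omega_{o'}$ meet, their intersection is convex and contains a point of the open segment between $o$ and $o'$. That point lies in $\Omega$, so the two local inverses agree on the intersection. Thus all these sections glue to a section over a neighbourhood of $\overline\Omega$. This contradicts the maximality of $\Omega$.

Therefore $\Phi^{-1}(U)$ is either empty or a disjoint union of open sets, each mapped homeomorphically onto $U$. In particular $\Phi(M)$ is open and closed. So $\Phi$ is a surjective covering map.

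**(2) ⇒ (3).** An extension is not surjective.

**(3) ⇒ (1).** Suppose that an end is removable, say $a$, and let $E$ be as in the definition. Choose $c\in I$ such that $E$ is invertible on $(a,c)$. On $\{u<c\}$ introduce Rosen coordinates $(u,w,z)$ by

$$x=Ez,\qquad v=w+\tfrac12\langle E'z,Ez\rangle .$$

Using $E''=SE$ and the symmetry of $E^\top E'$, we find

$$g=-2\,du\,dw+\langle h(u)\,dz,dz\rangle,\qquad h=E^\top E .$$

Set $h(u)=\mathrm{Id}$ for $u\le a$. The same formula then defines a continuous Lorentzian metric on $(-\infty,c)\times\mathbb R\times\mathbb R^n$. Glue this manifold to $M$ along $\{a<u<c\}$.

The result is Hausdorff: the function $u$ separates points on different levels, and two points on the same level lie in one of the two open pieces. It is a $C^0$-extension of $M$. ∎

## 6. Deciding removability

### Proof of Theorem 1

The universal cover of a homogeneous plane wave is again a homogeneous plane wave. So let $\mathbf X$ be a connected Lorentzian manifold whose universal cover is a non-flat homogeneous plane wave. By the classification in [HMZ] recalled in Section 1, there is a locally isometric covering $\pi:M_S\to\mathbf X$ with $S$ in family (a) or (b).

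It suffices to show that neither end is removable. For then, if $\iota:\mathbf X\to N$ is a local isometry with $N$ connected, Theorem 2 shows that $\iota\circ\pi$ is surjective, and hence so is $\iota$.

The only finite end is $0$ in family (b). Suppose it is removable, with self-conjugate solution $E$. Put $O_\lambda=e^{(\log\lambda)F}\in\mathrm O(n)$. Since $\lambda^2O_\lambda^{-1}S(\lambda u)O_\lambda=S(u)$, the functions

$$E^\lambda(u)=O_\lambda^{-1}E(\lambda u)$$

are self-conjugate solutions of the same equation (1.2). As $\lambda\to0$, we have $(E^\lambda)^\top E^\lambda\to\mathrm{Id}$ uniformly on compact subsets of $(0,\infty)$.

The solution space is finite dimensional, and the supremum over $[1,2]$ is a norm on it. So along some sequence $\lambda\to0$, the $E^\lambda$ converge to a self-conjugate solution $E_*$ with $E_*^\top E_*\equiv\mathrm{Id}$.

Differentiating this identity shows that $E_*^\top E_*'$ is skew-symmetric. It is also symmetric, so $E_*'=0$. Thus $SE_*=E_*''=0$, and $S=0$. This contradicts $B\ne0$. ∎

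### Proof of Proposition 3

Translate $u$ so that $a=0$. Suppose first that the integral is finite, and decrease $c$ until it is less than $1$. By the contraction principle, the equation

$$E(u)=\mathrm{Id}-\int_0^c\min(u,s)\,S(s)E(s)\,ds$$

has a continuous solution on $[0,c]$. It satisfies $E''=SE$ on $(0,c]$, $E(0)=\mathrm{Id}$ and $E'(c)=0$. The last condition makes it self-conjugate. So $0$ is removable.

Conversely, suppose that $0$ is removable, with solution $E$, and that $S$ splits as stated. Decrease $c$ so that the splitting holds and $EE^\top\ge\frac12\mathrm{Id}$ on $(0,c]$. Let $\Pi$ be the orthogonal projection onto the summand on which $S_+$ acts.

The functions $k=\operatorname{tr}(E^\top\Pi E)$ and $l=\log|\det E|$ are bounded on $(0,c]$. The matrix $A=E'E^{-1}$ is symmetric, and

$$k''\ge2\operatorname{tr}(\Pi S\,EE^\top)\ge\operatorname{tr}S_+,\qquad l''=\operatorname{tr}S-\operatorname{tr}A^2\le\operatorname{tr}S_++\operatorname{tr}S_- .$$

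So the bounded function $\chi=2k-l$ satisfies $\chi''\ge\operatorname{tr}S_+-\operatorname{tr}S_-\ge\|S\|$. For $0<s<c$ it follows that

$$\int_s^c(u-s)\|S(u)\|\,du\le\chi(s)-\chi(c)+(c-s)\chi'(c).$$

The right side is bounded. Let $s\downarrow0$ and use monotone convergence. ∎

## 7. Proof of Theorem 4

Let $(\mathbf X,g,V)$ be a connected plane wave of dimension $n+2$ with complete leaves. Write $\mathrm R$ for its curvature tensor, with the sign for which Jacobi fields along a geodesic $\gamma$ satisfy $Y''+\mathrm R(Y,\gamma')\gamma'=0$.

Since $V$ is parallel, $\mathrm R(V,\cdot)=0$. If $Y,Z\perp V$, flatness of the leaves says that the skew-adjoint operator $\mathrm R(Y,Z)$ vanishes on the hyperplane $V^\perp$. Hence $\mathrm R(Y,Z)=0$.

**A local isometry along any transverse geodesic.** Let $\gamma:I\to\mathbf X$ be a geodesic on an open interval, with $g(\gamma',V)=-1$. We use Fermi-type coordinates along $\gamma$.

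Write $\gamma'=U+\kappa V$, where $\kappa$ is constant and $U$ is lightlike and parallel along $\gamma$. Choose a parallel orthonormal frame $e_1,\dots,e_n$ of $\{U,V\}^\perp$, and put $S_{ij}(u)=-g(\mathrm R(e_i,U)U,e_j)$. Since the leaves are complete, we can define $\Psi:M_S\to\mathbf X$ by

$$\Psi(u,v,x)=\exp_{\gamma(u)}w,\qquad w=(v-\kappa u)V+\sum_ix_ie_i .$$

Parallel transport the frame and $w$ along $s\mapsto\exp_{\gamma(u)}(sw)$. This geodesic lies in a leaf, so the components of $\mathrm R$ in the frame are constant along it.

By the symmetries of $\mathrm R$, the vector $\mathrm R(U,w)w$ is orthogonal to $V^\perp$, and its product with $U$ is $-\langle Sx,x\rangle$. Thus $\mathrm R(U,w)w=\langle Sx,x\rangle V$. The Jacobi fields obtained by varying $v$, $x_i$ and $u$ are therefore

$$sV,\qquad se_i,\qquad U+\bigl(\kappa(1-s)-\tfrac12s^2\langle Sx,x\rangle\bigr)V .$$

At $s=1$ they give

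$$\Psi_*\partial_v=V,\qquad\Psi_*\partial_{x_i}=e_i,\qquad\Psi_*\partial_u=U-\tfrac12\langle Sx,x\rangle V .$$

Comparison with (1.1) shows that $\Psi$ is a local isometry.

**It is a covering when $\gamma$ is maximal.** We show that $\Psi$ then sends maximal geodesics to maximal geodesics. This is clear for geodesics tangent to a leaf, since they are complete in $M_S$.

Any other maximal geodesic is a curve $\hat\beta:I\to M_S$ parametrized by $u$. Let $\beta:I_1\to\mathbf X$ be the maximal extension of $\Psi\circ\hat\beta$, so that $I_1\supset I$. Since $g(\beta',V)=-1$, the construction above applies to $\beta$. It gives a local isometry $\Psi_1:M_{S_1}\to\mathbf X$, where $S_1$ is defined on $I_1$.

Fix $u_0\in I$. The points $\gamma(u_0)$ and $\beta(u_0)$ are joined by a geodesic orthogonal to $V$. So $\gamma(u_0)=\Psi_1(p)$ for some $p$ with $u(p)=u_0$.

Consider the geodesic of $M_{S_1}$ that passes through $p$ at time $u_0$, with velocity mapped to $\gamma'(u_0)$. It has $\dot u=1$, so it is defined on all of $I_1$. Its image extends $\gamma$. By maximality $I_1=I$, as required.

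Thus every geodesic segment of $\mathbf X$ lifts through every preimage of its initial point. A local isometry into a connected semi-Riemannian manifold with this property is a covering map [ON, Chapter 7, Theorem 28]. If $\mathbf X$ is simply connected, $\Psi$ is therefore an isometry. ∎

## References

[ABZ] S. Allout, A. Belkacem, A. Zeghib, *On homogeneous 3-dimensional spacetimes: focus on plane waves*, arXiv:2210.11439.

[BBOP] M. Blau, M. Borunda, M. O'Loughlin, G. Papadopoulos, *Penrose limits and spacetime singularities*, arXiv:hep-th/0312029.

[BO] M. Blau, M. O'Loughlin, *Homogeneous plane waves*, Nuclear Phys. B 654 (2003), 135–176.

[C] W. A. Coppel, *Disconjugacy*, Lecture Notes in Mathematics 220, Springer, 1971.

[CS] P. Cameron, J. Sbierski, *Spherically symmetric inextendibility of weak null singularities with Christoffel symbols in $L^s_{\rm loc}$*, arXiv:2609.05167.

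[G1] B. E. Gunara, *Future completeness, $C^0$-inextendibility and Cauchy horizons in homogeneous Einstein spacetimes*, arXiv:2609.11979.

[G2] B. E. Gunara, *The $C^0$-inextendibility of Kerr spacetimes*, arXiv:2610.35012.

[GLS] G. J. Galloway, E. Ling, J. Sbierski, *Timelike completeness as an obstruction to $C^0$-extensions*, Comm. Math. Phys. 359 (2018), 937–949.

[HMZ] M. Hanounah, L. Mehidi, A. Zeghib, *On homogeneous plane waves*, arXiv:2311.07459.

[Mi] B. Miethke, *$C^0$-inextendibility of the Kasner spacetime*, arXiv:2408.05257.

[MS] E. Minguzzi, S. Suhr, *Some regularity results for Lorentz–Finsler spaces*, Ann. Global Anal. Geom. 56 (2019), 597–611.

[MSS] K. Mosani, C. Sämann, K. N. Solanki, *$C^0$-inextendibility of a class of Vaidya spacetimes*, arXiv:2611.02133.

[ON] B. O'Neill, *Semi-Riemannian Geometry with Applications to Relativity*, Academic Press, 1983.

[Or] A. Ori, *Strength of curvature singularities*, Phys. Rev. D 61 (2000), 064016.

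[S1] J. Sbierski, *The $C^0$-inextendibility of the Schwarzschild spacetime and the spacelike diameter in Lorentzian geometry*, J. Differential Geom. 108 (2018), 319–378.

[S2] J. Sbierski, *On holonomy singularities in general relativity and the $C^{0,1}_{\rm loc}$-inextendibility of spacetimes*, arXiv:2007.12049.

[S3] J. Sbierski, *The $C^0$-inextendibility of a class of FLRW spacetimes*, arXiv:2312.07443.

[T] F. J. Tipler, *Singularities in conformally flat spacetimes*, Phys. Lett. A 64 (1977), 8–10.
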